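\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\diam}{\operatorname{diam}}

\title{On quasiregular mappings of transcendental type whose Julia sets have dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} Baker proved that the Julia set of a transcendental entire function contains a non-degenerate continuum. For quasiregular self-maps of $\R^d$ of transcendental type, it has been an open problem whether the Julia set must contain a continuum, or even have positive Hausdorff dimension. We answer both questions negatively for every $d\geq 2$. The Julia set can have measure zero for any prescribed gauge function that decays faster than all powers of $1/\log(1/t)$. In the plane, the dilatation can be arbitrarily close to $1$.
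\end{quote}

\section{Introduction}

The Julia set of a polynomial may be a Cantor set, but that of a transcendental entire function always contains a non-degenerate continuum. This theorem of Baker \cite{Baker} implies that its Hausdorff dimension is at least $1$, and Bishop \cite{Bishop} showed that this bound is attained.

The counterparts of transcendental entire functions in $\R^d$ are the quasiregular mappings $f:\R^d\to\R^d$ of \emph{transcendental type}, that is, those without a limit at infinity. Following Bergweiler and Nicks \cite{BN}, the Julia set $J(f)$ of such a mapping consists of the points $x$ such that
\begin{equation}\label{JuliaDef}
\capacity\Big(\R^d\setminus\bigcup_{k\geq1}f^k(U)\Big)=0
\end{equation}
for every neighbourhood $U$ of $x$. They showed that $J(f)$ is infinite and completely invariant, and that it is the usual Julia set when $f$ is entire.

It has remained open whether Baker's theorem extends to this setting, and even whether $J(f)$ must have positive dimension. The dimension is positive if $f$ is locally Lipschitz \cite[Theorem~1.7]{BN}, and Bergweiler and Tsantaris \cite{BT} estimated it under a growth condition. Nicks and Sixsmith \cite{NS2} proved that Julia sets of quasiregular mappings of punctured space contain continua, and pointed out how much less is known for self-maps of $\R^d$. The fast escaping set always contains continua \cite{BDF}. In the other direction, Bergweiler \cite{Bergweiler} found quasiregular self-maps of the Riemann sphere with Julia sets of dimension zero, and Nicks \cite{Nicks} recently constructed uniformly quasiregular maps of $\R^d$ with Cantor Julia sets. These examples have finite degree.

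We show that both questions have a negative answer in every dimension.

\begin{thm}\label{Main}
For each $d\geq2$ there is a quasiregular mapping $f:\R^d\to\R^d$ of transcendental type such that $J(f)$ has Hausdorff dimension zero. In particular, $J(f)$ is totally disconnected. If $d=2$, then $f$ can be chosen $K$-quasiregular for any given $K>1$.
\end{thm}

This follows from a more precise result. A gauge function is an increasing continuous function $h$, defined for small $t>0$, with $h(t)\to0$ as $t\to0$. We write $\mathcal H^h$ for the associated Hausdorff measure and put $h_s(t)=(\log(1/t))^{-s}$.

\begin{thm}\label{Gauge}
For each $d\geq2$ there is $K_d>1$ with the following property. Let $h$ be a gauge function such that $h(t)=o(h_s(t))$ as $t\to0$, for every $s>0$. Then there is a $K_d$-quasiregular mapping $f:\R^d\to\R^d$ of transcendental type such that
\begin{description}
\item[(i)] $\mathcal H^h(J(f))=0$;
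\item[(ii)] $\mathcal H^{h_s}(J(f))=\infty$ for every $s>0$.
\end{description}
For $K_2$ we may take any number greater than $1$.
\end{thm}

For the lower bound we follow Warren's proof \cite[Section~5]{Warren} that, for mappings with poles, non-exceptional backward orbits have closures of positive capacity. He uses a pole to find arbitrarily many disjoint subsets of a bounded set, each of which covers that set under one fixed iterate. As in \cite{BN}, comparing the number of branches with the H\"older exponent then gives a lower bound on the scale of the gauges $h_s$. That argument gives (ii). To obtain (i) we look for a system of branches that carries the \emph{whole} Julia set, and we arrange that H\"older distortion really occurs at every generation.

By a \emph{cell} we mean a bounded domain homeomorphic to a ball.

\begin{defn}
A \emph{horseshoe} for $g:\R^d\to\R^d$ is a non-empty, locally finite family $\mathcal D$ of disjoint cells $D$, each containing a non-degenerate continuum $E_D$ called its \emph{core}, with the following property. For each $D\in\mathcal D$, every component of $g^{-1}(D)$ lies in a core and is mapped homeomorphically onto $D$.

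We denote by $\nu_k(D)$ the number of components of $g^{-k}(\bigcup\mathcal D)$ in $D$.
\end{defn}

The modulus in the next statement is defined in Section~2.2.

\begin{thm}\label{Shrink}
For $d\geq2$ and $p>1$ there is $\mu>0$ with the following property. Let $g:\R^d\to\R^d$ be $K$-quasiregular of transcendental type, and let $\mathcal D$ be a horseshoe for $g$ with $\md(D,E_D)\geq\mu$ for all $D\in\mathcal D$. Then there is a $(p^2K)^{d-1}$-quasiconformal map $\Psi$ of $\R^d$, preserving each $D\in\mathcal D$ and equal to the identity elsewhere, such that $f=\Psi^{-1}\circ g$ satisfies $J(f)\subset\bigcup\mathcal D$. Moreover, for all $D\in\mathcal D$ and $k\geq0$, the set $J(f)\cap D$ can be covered by $\nu_k(D)$ balls of diameter at most $\exp(-p^k)\diam D$.
\end{thm}

The main difficulty is to find a horseshoe when there are no poles. Like the examples in \cite{DS,NS1,BFN}, our mapping behaves like power mappings of increasing degree on large annuli. Between these annuli, backward orbits tend to fill out spheres. It is easy to open a very small hole in such a sphere, but for $d\geq3$ a hole does not disconnect it. The next result allows us to pass an entire hyperplane through the hole, with bounded dilatation. Here $\e=(1,0,\dots,0)$, $\Pi=\{x:x_1=0\}$, $S$ is the unit sphere, and $P_M$ is the power mapping of Section~2.3.

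\begin{thm}\label{Thread}
For $d\geq2$ and $\beta>0$ there is $K'>1$ with the following property. For every $\varepsilon>0$ there are $M=3^k$, with $k\geq1$, and a $K'$-quasiregular mapping $V:\R^d\to\R^d$ such that
\begin{description}
\item[(i)] $V(x)=cx$ near $0$ for some $c>0$, and $V=P_M$ near $\infty$;
\item[(ii)] the set $\{0\}\cup\big(S\setminus B(-\e,\varepsilon M^{-\beta})\big)$ contains no branch value of $V$ and no point of $V(\Pi\setminus\{0\})$.
\end{description}
If $d=2$, then $K'$ may be any number greater than $1$.
\end{thm}

The proof uses a substitute for a pole: a mapping of polynomial type that, like an inversion, reverses the order of many consecutive scales in a thin cone.

Two standard devices also appear. The use of nested radial stretches to change the size of a Cantor set goes back to Gehring and V\"ais\"al\"a \cite{GV}; compare \cite{Bergweiler}. In Lemma~\ref{Trap} we control iterates by letting each orbit cross a modified region only once, as in the conformal trap method of Iwaniec and Martin \cite{IM}.

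Section~2 collects background material and deduces Theorem~\ref{Main} from Theorem~\ref{Gauge}. Theorems~\ref{Shrink} and~\ref{Thread} are proved in Sections~3 and~4, and are combined in Section~5 to prove Theorem~\ref{Gauge}.

\section{Preliminary results}

We write $x=(x_1,x')$, $B(r)=B(0,r)$ and $A(r,R)=\{x:r<|x|<R\}$.

\subsection{Quasiregular mappings}

Our reference is \cite{Rickman}. A continuous map $f\in W^{1,d}_{\mathrm{loc}}$ is \emph{$K$-quasiregular} if, almost everywhere,
\[
K^{-1}\max_{|v|=1}|Df(x)v|^d\leq\det Df(x)\leq K\min_{|v|=1}|Df(x)v|^d.
\]
The least such $K$ is the dilatation of $f$, and it is submultiplicative under composition. An injective $K$-quasiregular map is called $K$-quasiconformal, and its inverse is also $K$-quasiconformal. For $\kappa\geq1$, the \emph{radial stretch} $x\mapsto|x|^{\kappa-1}x$ of exponent $\kappa$ is $\kappa^{d-1}$-quasiconformal.

Non-constant quasiregular maps are open, discrete and sense-preserving. They are locally H\"older continuous, with an exponent depending only on $d$ and $K$. A \emph{branch value} is the image of a point where $f$ is not locally injective. Suppose that $f:\R^d\to\R^d$ is of polynomial type, meaning that $f(x)\to\infty$ as $x\to\infty$. Then its branch values form a closed set, and $f$ is a covering over the complement. So if a cell $D$ contains no branch value, each component of $f^{-1}(D)$ is a cell mapped homeomorphically onto $D$.

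We shall twice use the following modification. Let $F$ be $C^1$ near $0$, with $F(0)=0$ and $DF(0)=cI$, where $c>0$. Fix a smooth function $\xi:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and replace $F(x)$ by
\[
cx+\xi(|x|/r)\big(F(x)-cx\big).
\]
For small $r$, the derivative of the new map is uniformly close to $cI$ on $B(2r)$. The new map is therefore a homeomorphism of $B(2r)$ onto $F(B(2r))$ with dilatation close to $1$. It equals $cx$ near $0$, and equals $F$ outside $B(2r)$. We call this \emph{linearising $F$ at $0$}.

\subsection{Capacity and Hausdorff measure}

For a compact subset $E$ of a bounded domain $D$, the capacity $\capacity(D,E)$ is the infimum of $\int|\nabla u|^d$ over all $u\in C_0^\infty(D)$ with $u\geq1$ on $E$. A closed set has capacity zero if this quantity vanishes for all its compact subsets. A set with interior points does not have capacity zero.

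If $D$ is a cell and $E\subset D$ is a non-degenerate continuum, we put
\[
\md(D,E)=\big(\omega_{d-1}/\capacity(D,E)\big)^{1/(d-1)},
\]
where $\omega_{d-1}$ is the area of $S$. A \emph{shell} is a pair of concentric balls $(B(x,R),\overline B(x,r))$ with $0<r<R$. Its modulus is $\log(R/r)$.

\begin{lem}\label{Modulus}
Let $D$ and $E$ be as above.
\begin{description}
\item[(a)] If $\varphi$ is a $K$-quasiconformal map of $D$ onto a cell, then
\[
\md(\varphi(D),\varphi(E))\geq\md(D,E)/K.
\]
\item[(b)] There is $c_d>0$, depending only on $d$, such that if $\md(D,E)>c_d$, then there is a shell $(B,b)$ of modulus at least $\md(D,E)-c_d$ with $E\subset b\subset B\subset D$.
\end{description}
\end{lem}

Part (a) is the quasi-invariance of capacity. For (b), take $x\in E$, $r=\max_{y\in E}|y-x|$ and $R=\operatorname{dist}(x,\partial D)$. The extremal property of the Teichm\"uller ring \cite[Section~7]{Vuorinen} gives $\md(D,E)\leq\log(1+R/r)+C(d)$, and (b) follows.

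The next lemma is \cite[Lemma~2.9(ii)]{BN}, in the form used in \cite{Warren}.

\begin{lem}\label{Lower}
Let $X\subset\R^d$ be compact and let $f:X\to\R^d$ be H\"older continuous with exponent $\alpha<1$. Suppose that $X$ has $m\geq2$ disjoint compact subsets, each of whose images contains $X$. Then the closure of the backward orbit of any $x\in X$ has positive $\mathcal H^{h_s}$-measure, where $s=\log m/\log(1/\alpha)$.
\end{lem}

\subsection{Power mappings}

Choose a bi-Lipschitz map $\vartheta$ from $[-\pi/2,\pi/2]^{d-1}$ onto $S\cap\{x_1\geq0\}$ with $\vartheta(0)=\e$. Extend it to $\R^{d-1}$ by repeated reflection, in the faces of the cube and in $\Pi$. The Zorich map $Z(t,\zeta)=\exp(t)\vartheta(\zeta)$ is quasiregular \cite[Section~I.3.3]{Rickman}; we choose $\vartheta$ so that $Z$ is smooth near $0$ and $DZ(0)=I$. For odd $m\geq1$, Mayer's power mapping \cite{Mayer} is given by
\[
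P_m(Z(x))=Z(mx),\qquad P_m(0)=0.
\]
It has degree $m^{d-1}$, and its dilatation is at most a constant $K_0$ independent of $m$. When $d=2$ we take $Z=\exp$, so that $P_m(z)=z^m$ and $K_0=1$.

From the definition we have $P_m\circ P_l=P_{ml}$, $|P_m(x)|=|x|^m$ and $P_m(\pm\e)=\pm\e$. Also, for $t>0$,
\[
P_m(tx)=t^mP_m(x)\qquad\text{and}\qquad DP_m(t\e)=mt^{m-1}I.
\]
Since $\vartheta$ is bi-Lipschitz on each cube, there is $C_0$ independent of $m$ such that
\begin{equation}\label{Lip}
|P_m(x)+\e|\leq C_0m|x+\e|\qquad\text{for }x\in S.
\end{equation}
Finally, $Z^{-1}(\Pi)$ is the union of the hyperplanes on which a coordinate of $\zeta$ is an odd multiple of $\pi/2$. This set contains the branch points of $Z$ and is mapped into itself by $x\mapsto mx$. Hence
\begin{equation}\label{Wall}
P_m(\Pi)\subset\Pi,\quad\text{and all branch values of $P_m$ lie in $\Pi$.}
\end{equation}

\subsection{Proof of Theorem~\ref{Main}}

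Apply Theorem~\ref{Gauge} with $h(t)=\exp(-\sqrt{\log(1/t)})$. Since $t^s=o(h(t))$ for every $s>0$, the Julia set has dimension zero. It is totally disconnected because a connected set with more than one point has dimension at least~$1$.

\section{Proof of Theorem~\ref{Shrink}}

Put $\mu_1=\max\{1,c_d/(p-1)\}$, $\mu=\mu_1+c_d$, $\kappa=p^2K$ and $U=\bigcup\mathcal D$. For $D'\in\mathcal D$ we have $\nu_0(D')=1$ and
\begin{equation}\label{Recursion}
\nu_{k+1}(D')=\sum\nu_k(D),
\end{equation}
where the sum is over all $D\in\mathcal D$ and all inverse branches $\varphi$ of $g$ on $D$ with $\varphi(D)\subset D'$. This sum is finite, since $\mathcal D$ is locally finite and $g$ is discrete.

We construct families $\mathcal R_k$ of shells $(B,b)$ with the following properties.
\begin{description}
\item[(a)] The outer balls $B$ of $\mathcal R_k$ are disjoint and lie in $U$, and exactly $\nu_k(D)$ of them lie in $D$.
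\item[(b)] Each shell of $\mathcal R_k$ has modulus at least $\mu_1p^k$.
\item[(c)] For $k\geq1$, each outer ball of $\mathcal R_k$ lies in an inner ball of $\mathcal R_{k-1}$.
\end{description}
To form $\mathcal R_0$, we apply Lemma~\ref{Modulus}(b) to each pair $(D,E_D)$.

Suppose that $\mathcal R_0,\dots,\mathcal R_k$ have been constructed. For each shell $(B(x,R),\overline B(x,r))$ of $\mathcal R_k$, put
\[
\Sigma_k(y)=x+\left(\frac{\max\{|y-x|,r\}}{R}\right)^{\kappa-1}(y-x)\qquad\text{for }y\in B(x,R).
\]
Let $\Sigma_k$ be the identity elsewhere, and set $\Psi_k=\Sigma_0\circ\dots\circ\Sigma_k$ and $\Psi_{-1}=\mathrm{id}$. The map $\Sigma_k$ preserves each outer ball of $\mathcal R_k$ and is a similarity on each inner ball. By (c) and induction, $\Psi_{k-1}$ is a similarity on each outer ball of $\mathcal R_k$. It follows that $\Psi_k$ is $\kappa^{d-1}$-quasiconformal.

Let $(B,b)\in\mathcal R_k$, with $B\subset D$. Then $(\Psi_k(B),\Psi_k(b))$ is a shell in $D$ of modulus at least $\kappa\mu_1p^k$. For each inverse branch $\varphi$ of $g$ on $D$, Lemma~\ref{Modulus} gives a shell $(B',b')$ with
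\begin{equation}\label{Child}
\varphi(\Psi_k(b))\subset b'\subset B'\subset\varphi(\Psi_k(B))
\end{equation}
and with modulus at least $\mu_1p^{k+2}-c_d\geq\mu_1p^{k+1}$. These shells form $\mathcal R_{k+1}$. Thus (b) holds, and (a) follows from \eqref{Recursion} and \eqref{Child}.

If $k=0$, then (c) holds because $B'\subset\varphi(D)$ lies in a core. If $k\geq1$, then $B\subset\hat b$ for an inner ball $\hat b$ of $\mathcal R_{k-1}$, and so
\[
B'\subset\varphi(\Psi_k(B))=\varphi(\Psi_{k-1}(B))\subset\varphi(\Psi_{k-1}(\hat b)).
\]
By \eqref{Child} at the previous stage, the last set lies in an inner ball of $\mathcal R_k$. This completes the construction.

The maps $\Psi_k$ preserve each cell of $\mathcal D$ and fix $\R^d\setminus U$ pointwise. A subsequence therefore converges locally uniformly to a $\kappa^{d-1}$-quasiconformal map $\Psi$ with the same properties. Let $X_k$ be the union of the inner balls of $\mathcal R_k$; this is a closed set. By (c), $\Psi=\Psi_k$ outside $X_k$, so $\Psi(X_k)=\Psi_k(X_k)$. Hence $f=\Psi^{-1}\circ g$, which is of transcendental type, satisfies
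\[
f^{-1}(U)=g^{-1}(U)\subset X_0\subset U\qquad\text{and}\qquad f^{-1}(X_k)\subset X_{k+1}.
\]
The first relation shows that all iterates of $f$ omit $U$ on the open set $\R^d\setminus X_0$. So $J(f)\subset X_0$ by \eqref{JuliaDef}. As $J(f)\subset f^{-1}(J(f))$, the second relation gives $J(f)\subset X_k$ for all $k$. By (a) and (b), the inner balls of $\mathcal R_k$ in $D$ form the required cover. \qed

\section{Proof of Theorem~\ref{Thread}}

We first treat $d=2$, where $\Pi$ is the imaginary axis. For small $\lambda>0$, and with $\xi$ as in Section~2.1, put
\[
v(z)=z\,\xi(|z|/\lambda^2)+\lambda\big(1-\xi(4|z|)\big),\qquad V(z)=z^2v(z)v(1/z).
\]
As $|z|$ increases, $V(z)$ is equal in turn to
\[
\lambda z,\qquad z(z+\lambda),\qquad z^2,\qquad z^2(1+\lambda z),\qquad\lambda z^3.
\]
On each of the four transition annuli, $V$ is a monomial multiplied by $1+w(z)$, where $|w|+|z||Dw|=O(\lambda)$. So $V$ has dilatation $1+O(\lambda)$, and its only branch values are $-\lambda^2/4$ and $4/(27\lambda^2)$.

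For $z\in\Pi$ we have $|z|\leq|v(z)|\leq|z|+\lambda$. Thus on $\Pi$ we have $0<|V(z)|<1$ for $0<|z|\leq1/2$, and $|V(z)|>1$ for $|z|\geq2$, while $V(z)=z^2$ in between. Hence $V(\Pi\setminus\{0\})$ meets $\{0\}\cup S$ only at $-1$. Rescaling the variable gives the theorem, with $M=3$.

From now on let $d\geq3$.

\begin{lem}\label{Trap}
There are a quasiregular mapping $W:\R^d\to\R^d$ and constants $\rho,\lambda,\omega\in(0,1/3)$ such that the following hold, where $G$ is the set of $y\in A(0,1)$ making an angle less than $\omega$ with $\e$.
\begin{description}
\item[(a)] $W=P_3$ outside $B(\rho)$, $W(\overline B(\rho))=\overline B(\rho^3)$, and $W(x)=\lambda x$ on $\overline B(\rho^3)$. Also, $W$ maps the ray $(0,\infty)\e$ onto itself.
\item[(b)] The dilatation of $W^k$ is bounded independently of $k$.
\item[(c)] For every $k$, the set $\overline G\setminus\{0\}$ contains no branch value of $W^k$ and no point of $W^k(\Pi)$.
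\end{description}
\end{lem}

\begin{proof}
The set $P_3^{-1}([1/8,\infty)\e)$ consists of the rays $[1/2,\infty)u$, where $u\in P_3^{-1}(\e)$. By \eqref{Wall}, these contain no point of $\Pi$ and no branch point of $P_3$. Choose a neighbourhood of the segment $[0,1/2]\e$ that lies in $B(1)$ and misses the rays with $u\neq\e$. Flowing along vector fields parallel to $\e$ and supported in this neighbourhood, we obtain diffeomorphisms $\phi_1,\phi_2$ with $\phi_1(x)=x+\e/2$ near $0$ and $\phi_2(x)=x-\e/8$ near $\e/8$.

The map $\phi_2\circ P_3\circ\phi_1$ fixes $0$ with derivative $\frac34I$, and it is an increasing homeomorphism of the axis $\R\e$. Let $W_0$ be obtained by linearising it at $0$. Then $W_0=P_3$ outside $B(1)$, $W_0$ maps $\overline B(1)$ and $(0,\infty)\e$ onto themselves, and
\[
W_0^{-1}([0,\infty)\e)=[0,\infty)\e\ \cup\bigcup_{u\neq\e}[1/2,\infty)u.
\]
This set contains no branch point of $W_0$ and meets $\Pi$ only at $0$. Choose $\rho<1/3$ so that $W_0$ is linear on $\overline B(\rho^2)$, and put $W(x)=\rho^3W_0(x/\rho)$. Then (a) holds with $\lambda=3\rho^2/4$.

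By (a), near any point outside a finite union of spheres, $W^k$ equals either $P_{3^k}$ or $\lambda^{k-j-1}W\circ P_{3^j}$ for some $0\leq j<k$. This gives (b).

Let $\Gamma_0$ be the image under $W$ of the set of points of $\overline{A(\rho^3,\rho)}$ that lie in $\Pi$ or are branch points of $W$. It is a compact subset of $\overline B(\rho^3)$ disjoint from $[0,\infty)\e$. By (a) and \eqref{Wall}, the set
\[
\Gamma=\Pi\cup\bigcup_{j\geq0}\lambda^j\Gamma_0
\]
contains the branch values of $W$ and satisfies $W(\Gamma)\subset\Gamma$. It therefore contains $W^k(\Pi)$ and the branch values of $W^k$. For small $\omega$ we have $\Gamma\cap\overline G=\{0\}$, which gives (c).
\end{proof}

Next we show that the iterates of $W$ take a thin cone with vertex $\e$ into the cone $G$ with vertex $0$. For $a\geq2$, put
\[
C_a=\{y:0\leq y_1<1,\ a|y'|\leq1-y_1\}.
\]

\begin{lem}\label{Spike}
There are $a\geq2$ and $C>0$ such that $W^k(C_a)\subset G\cup B(C\lambda^k)$ for all $k$. For large $k$, the only point $y\in C_a$ with $W^k(y)=\e/2$ is $y=2^{-1/M}\e$, where $M=3^k$.
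\end{lem}

\begin{proof}
Let $y\in C_a$, so that $|y|\leq1-(1-y_1)/2$. If $y_1\leq1/2$, then $|y|\leq3/4$, and Lemma~\ref{Trap}(a) gives $|W^k(y)|<C\lambda^k$ for a suitable constant $C$.

Suppose that $y_1>1/2$. Then $y=Z(t,\zeta)$ with $-1<t\leq-(1-y_1)/2$ and $|\zeta|=O(|y'|)=O(|t|/a)$. Here and below the implied constants do not depend on $y$, $a$ or $k$. Let $j$ be the least integer with $3^jt\leq\log\rho$. For $k\leq j$,
\begin{equation}\label{Early}
W^k(y)=Z(3^kt,3^k\zeta),\qquad\text{where }3\log\rho\leq3^kt<0\text{ and }|3^k\zeta|=O(1/a).
\end{equation}
These points lie in $G$ if $a$ is large. Further, $W^j(y)$ is within $O(1/a)$ of the segment $[\rho^3,\rho]\e$, which $W$ maps to a compact subset of $G$. So $W^{j+1}(y)\in G\cap\overline B(\rho^3)$ if $a$ is large, and the later iterates remain in $G$ because $\lambda G\subset G$.

Finally, if $W^k(y)=\e/2$ and $C\lambda^k<1/2$, then we must be in the situation of \eqref{Early}. For large $a$ this forces $\zeta=0$ and $3^kt=-\log2$.
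\end{proof}

Choose $\gamma\geq1$ with $\lambda^\gamma<3^{-\beta}$. There is a quasiconformal map $T$ of $\R^d$, equal to the identity near $\infty$ and to $y\mapsto y-\e/2$ near $\e/2$, such that
\begin{equation}\label{MapT}
T(G)=B(1)\qquad\text{and}\qquad|T(y)+\e|=O(|y|^\gamma)\text{ as }y\to0.
\end{equation}
To construct it, first apply $y\mapsto(4|y|)^{\gamma-1}y$ in $B(1/4)$, which preserves $G$. Next apply a compactly supported diffeomorphism that translates $\overline B(1)$ by $-\e/2$. Then take the convex domain $G-\e/2$ onto $B(1)$ by a bi-Lipschitz map that preserves rays from $0$ and is the identity near $0$ and $\infty$.

For $M=3^k$, define $\Phi(x)=x+u_1(x_1)u_2(x')\e$, where
\[
u_1(x_1)=\min\{1,(2-|x_1|/2)^+\},\qquad u_2(x')=\min\{2^{-1/M},(1-a|x'|)^+\}.
\]
The map $\Phi$ preserves each line parallel to $\e$, and has slope between $1/2$ and $3/2$ along it. So $\Phi$ is bi-Lipschitz with a constant independent of $k$. It is the identity near $\infty$ and the translation by $2^{-1/M}\e$ near $0$, and $\Phi(\Pi)\subset\Pi\cup C_a$.

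Put $V=T\circ W^k\circ\Phi$. By Lemma~\ref{Trap}(b), its dilatation is bounded in terms of $d$ and $\beta$. We have $V=P_M$ near $\infty$. Since $W^k=P_M$ near $2^{-1/M}\e$, the map $V$ is smooth near $0$ and fixes $0$, with derivative a positive multiple of $I$.

By \eqref{MapT} and the choice of $\gamma$, for large $k$ we have
\[
T^{-1}\big(\{0\}\cup(S\setminus B(-\e,\varepsilon M^{-\beta}))\big)\subset\{\e/2\}\cup\big(\partial G\setminus B(C\lambda^k)\big).
\]
By Lemmas~\ref{Trap}(c) and~\ref{Spike}, the right-hand side contains no branch value of $W^k$ and no point of $W^k(\Phi(\Pi\setminus\{0\}))$. This proves (ii). Linearising $V$ at $0$ in a sufficiently small ball does not affect (ii), and gives (i). \qed

\section{Proof of Theorem~\ref{Gauge}}

Fix $p>1$ and let $\mu$ be as in Theorem~\ref{Shrink}. We construct a sequence of mappings $g_n$ of polynomial type, together with cells that pull back into one another. We then join rescaled copies of the $g_n$ to obtain one mapping with a horseshoe.

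\subsection{Three kinds of mapping}

The first kind opens a hole in $S$ at $-\e$. Take a radial stretch of exponent $p$, rescaled to a small ball about $0$ and extended by the identity. Conjugate it by a M\"obius map sending $0$ to $-\e$ and $\infty$ to $\e$. This gives a $p^{d-1}$-quasiconformal map $\sigma$ that is the identity outside $B(-\e,1/2)$, preserves $S$, and satisfies $|\sigma(x)+\e|=O(|x+\e|^p)$. By \eqref{Lip}, we can fix $\beta\geq1$ so that for all odd $m\geq3$,
\begin{equation}\label{Hole}
|\sigma(P_m(x))+\e|\leq|x+\e|^{\sqrt p}\qquad\text{for }x\in S\cap B(-\e,m^{-\beta}).
\end{equation}

The second kind passes $\Pi$ through this hole. Let $m_0=1$. Given $m_i$, apply Theorem~\ref{Thread} with $\varepsilon=m_i^{-\beta}$, and put
\[
m_{i+1}=m_iM,\qquad Q_i=V\circ P_{m_i}.
\]
Then $Q_i$ is a positive multiple of $P_{m_i}$ near $0$, and $Q_i=P_{m_{i+1}}$ near $\infty$. By Theorem~\ref{Thread}(ii) and \eqref{Wall}, the set $S\setminus B(-\e,m_{i+1}^{-\beta})$ has a compact neighbourhood $O_i\subset A(1/2,2)$ that contains no branch value of $Q_i$ and no point of $Q_i(\Pi)$.

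Let $\mathcal Z_0=Q_0^{-1}(0)$, and let $\mathcal Z_i=Q_i^{-1}(0)\setminus\{0\}$ for $i\geq1$. For the same reasons, $Q_i$ is locally injective at each point of $\mathcal Z_i$, and $\mathcal Z_i\cap\Pi=\varnothing$ for $i\geq1$. Comparing degrees gives
\begin{equation}\label{Zeros}
\operatorname{card}\mathcal Z_i=m_{i+1}^{d-1}-m_i^{d-1}\qquad\text{for }i\geq1.
\end{equation}
Choose $\delta_i\in(0,1/2)$ so that for each $z\in\mathcal Z_i$ there is an inverse branch $\varphi_z$ of $Q_i$, defined near $\overline B(\delta_i)$, with $\varphi_z(0)=z$. Put
\[
Y_i=Q_i^{-1}(O_i)\cup\bigcup_{z\in\mathcal Z_i}\varphi_z(\overline B(\delta_i)).
\]
For $i\geq1$ we take $\delta_i$ so small that the compact set $Y_i$ does not meet $\Pi$.

The third kind makes the preimages of $Y_i$ small. Fix points $v^+,v^-\in S\setminus\{-\e\}$ on opposite sides of $\Pi$. For $i\geq1$, choose open balls $B^\pm\ni v^\pm$ whose closures miss $\Pi$ and whose union contains $Y_i$. Identify $B^\pm$ with $B(1)$ by a M\"obius map sending $v^\pm$ to $0$. For $t\geq0$, let $\Delta_i(t)$ be the union of the two balls corresponding to $B(\exp(-t))$, and fix $\tau_i>0$ with $Y_i\subset\Delta_i(\tau_i)$. Let $\psi$ be the inverse of the radial stretch of exponent $p^2$ in these coordinates, and the identity outside $B^+\cup B^-$. Then
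\[
\psi^{-1}(\Delta_i(t))=\Delta_i(p^2t).
\]

Write $P=P_{m_i}$. By \eqref{Wall}, all inverse branches of $P^j$ are defined near $\overline{B^\pm}$. Conjugating $\psi$ by these branches, we obtain a quasiconformal map $\psi_j$ with $P^j\circ\psi_j=\psi\circ P^j$, equal to the identity outside $P^{-j}(\Delta_i(0))$. As $P^j$ is itself a power mapping, $\psi_j$ has dilatation at most $K_0^2p^{2(d-1)}$. For $j\geq1$ put $F_{i,j}=\psi_{j-1}\circ P$, so that
\begin{equation}\label{Lift}
P^{j-1}\circ F_{i,j}=\psi\circ P^j.
\end{equation}

All the maps $P_m$, $Q_i$, $\sigma\circ P_{m_i}$ and $F_{i,j}$ are $K$-quasiregular, where
\begin{equation}\label{Dilatation}
K=\max\{K'K_0,\,K_0^3p^{2(d-1)}\}.
\end{equation}

Choose $\Lambda_i\geq2$ so that the two descriptions of $Q_i$ by power mappings hold for $|x|\leq1/\Lambda_i$ and $|x|\geq\Lambda_i$. We also require that $Y_0\subset B(\Lambda_0)$, and that $\Delta_i(0)\subset A(1/\Lambda_i,\Lambda_i)$ for $i\geq1$. We call $\sigma\circ P_{m_i}$ and the $F_{i,j}$, for $i\geq1$, the \emph{waiting maps}. Each is $P_{m_i}$ followed by a homeomorphism that is the identity on $\Pi$ and outside $A(1/\Lambda_i,\Lambda_i)$. So each waiting map satisfies \eqref{Wall}, equals $P_{m_i}$ outside this annulus, and pulls this annulus back into itself.

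Finally, let $k_0=1$, and for $i\geq1$ choose an integer $k_i\geq1$ with
\begin{equation}\label{ChoiceK}
(p-1)p^{k_i}\tau_i\geq K\mu.
\end{equation}

\subsection{The cells}

We shall choose integers $N_i\geq4k_i$ for $i=1,2,\dots$ in turn. Every condition imposed on $N_i$ will hold for all sufficiently large values, and nothing in Section~5.1 depends on these choices.

Put $L_i=\lceil\sqrt{N_i}\,\rceil$, $n_0=0$ and $n_i=n_{i-1}+L_i+N_i+1$. Let $g_0=Q_0$, and let the maps $g_n$ with $n_{i-1}<n\leq n_i$ be, in this order,
\[
\underbrace{\sigma\circ P_{m_i},\ \dots,\ \sigma\circ P_{m_i}}_{L_i\text{ times}},\quad F_{i,N_i},\ \dots,\ F_{i,1},\quad Q_i.
\]
For these $n$ write $\Lambda(n)=\Lambda_i$, and let $\Lambda(0)=\Lambda_0$. Also put $\eta_i=\exp(-\mu K^{k_i})$.

\begin{lem}\label{Cells}
If the $N_i$ are large enough, then for each $n\geq0$ there is a finite family $\mathcal D_n$ of disjoint cells $D$, with cores $E_D$, such that the following hold.
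\begin{description}
\item[(a)] $\md(D,E_D)\geq\mu$ for all $D\in\mathcal D_n$.
\item[(b)] If $D\in\mathcal D_{n+1}$, then each component of $g_n^{-1}(D)$ lies in a core of $\mathcal D_n$ and is mapped homeomorphically onto $D$.
\item[(c)] The cells of $\mathcal D_n$ lie in $A(1/\Lambda(n),\Lambda(n))$ if $n\geq1$, and in $B(\Lambda_0)$ if $n=0$.
\item[(d)] For each $z\in\mathcal Z_i$, the set $\varphi_z(\overline B(\delta_i\eta_i^{k_i}))$ is a core of $\mathcal D_{n_i}$.
\item[(e)] If $i\geq1$ and $n\leq n_i-k_i$, then $\mathcal D_n$ has at most $3m_i^{(d-1)n_i}$ members.
\end{description}
\end{lem}

\begin{proof}
Fix $i\geq1$, and write $N=N_i$, $L=L_i$, $P=P_{m_i}$, $\Delta=\Delta_i$ and $\ell=L+k_{i-1}$. For $0\leq j\leq N$ put
\[
\chi_j=P^j,\qquad t_j=p^j\tau_i,\qquad t_j'=pt_j,
\]
and for $N<j\leq N+\ell$ put
\[
\chi_j=\chi_{j-1}\circ g_{n_i-j},\qquad t_j=\Big(1-\frac{j-N}{2\ell}\Big)t_N,\qquad t_j'=t_{j-1}.
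\]
In both ranges $t_j'>t_j$. Using \eqref{Lift} when $j\leq N$, we have
\begin{equation}\label{Pullback}
g_{n_i-j}^{-1}\big(\chi_{j-1}^{-1}(\Delta(t_{j-1}))\big)=\chi_j^{-1}(\Delta(t_j'))\qquad\text{for }1\leq j\leq N+\ell.
\end{equation}

We claim that for large $N$, the map $\chi=\chi_{N+L}=P^N\circ(\sigma\circ P)^L$ satisfies
\begin{equation}\label{Inside}
\chi^{-1}\big(\overline{\Delta(t_N/2)}\big)\subset O_{i-1}.
\end{equation}
Indeed, if $x\in S\cap B(-\e,m_i^{-\beta})$, then \eqref{Hole} and \eqref{Lip} give
\[
|\chi(x)+\e|\leq C_0m_i^N\exp(-p^{L/2}),
\]
which tends to $0$ as $N\to\infty$. Since $\chi^{-1}(S)=S$, for large $N$ the set $\chi^{-1}(\{v^+,v^-\})$ lies in $S\setminus B(-\e,m_i^{-\beta})$. Now let $E$ be a component of the left-hand side of \eqref{Inside}. The branch values of $\chi$ lie in $\Pi$, so $E$ contains a preimage of $v^+$ or $v^-$, and the component $D$ of $\chi^{-1}(\Delta(0))$ containing $E$ is a cell. We have $D\subset B(\Lambda_i)$ and
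\[
\md(D,E)\geq\frac{p^N\tau_i}{2K^{L+1}}\to\infty\qquad\text{as }N\to\infty.
\]
By Lemma~\ref{Modulus}(b), $\diam E\to0$ uniformly. This proves \eqref{Inside}.

Next, $\chi_j$ has no branch value in $\Delta(t_j)$. For $j\leq N+L$ this follows from \eqref{Wall}. For larger $j$ we have $\Delta(t_j)\subset\Delta(t_N/2)$, and $\chi_j$ is $\chi\circ Q_{i-1}$, preceded by some waiting maps if $j>N+L+1$. By \eqref{Inside}, the set $\chi^{-1}(\Delta(t_j))$ contains no branch value of $Q_{i-1}$. Its preimage under $Q_{i-1}$ misses $\Pi$, so no branching occurs in the waiting maps either.

For $k_i\leq j\leq N+\ell$, we place the components of $\chi_j^{-1}(\Delta(t_j))$ in $\mathcal D_{n_i-j}$, with the components of $\chi_j^{-1}(\overline{\Delta(t_j')})$ as cores. We call these cells of the \emph{first type}. The indices $n=n_i-j$ fill the range $n_{i-1}-k_{i-1}<n\leq n_i-k_i$, so each $n\geq0$ occurs for exactly one $i$. For $j\leq N$, the modulus is at least $(p-1)t_j/K\geq\mu$, by \eqref{ChoiceK}. For $j>N$ it is at least $p^N\tau_i/(2\ell K^{\ell+1})$. This exceeds $\mu$ for large $N$, because $\ell=O(\sqrt N)$.

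For $i\geq0$ and $0\leq j<k_i$, we add cells of a \emph{second type} to $\mathcal D_{n_i-j}$. Let $H_j=g_{n_i-1}\circ\dots\circ g_{n_i-j}$, where $H_0=\mathrm{id}$. The new cells and their cores are the components of
\[
H_j^{-1}\big(\varphi_z(B(\delta_i\eta_i^{k_i-j-1}))\big)\quad\text{and}\quad H_j^{-1}\big(\varphi_z(\overline B(\delta_i\eta_i^{k_i-j}))\big),\qquad z\in\mathcal Z_i.
\]
There is no branching here, since $Y_i\cap\Pi=\varnothing$ for $i\geq1$. So the moduli are at least $K^{-k_i}\log(1/\eta_i)=\mu$. The map $Q_i\circ H_j$ sends these cells into $B(\delta_i)$. By \eqref{Inside}, with $i+1$ in place of $i$, it sends the cells of the first type in $\mathcal D_{n_i-j}$ into $O_i$. Hence the cells of $\mathcal D_{n_i-j}$ are disjoint, and all lie in $H_j^{-1}(Y_i)$.

We have now proved (a) and (d). For $n_{i-1}<n\leq n_i$, the cells of $\mathcal D_n$ lie in the preimage of $\Delta_i(0)$ under $g_{n_i-1}\circ\dots\circ g_n$, while the cells of $\mathcal D_0$ lie in $Y_0$. This gives (c). For $n\leq n_i-k_i$, the cells of $\mathcal D_n$ are components of the preimages of at most three balls, under compositions of at most $n_i$ maps of degree at most $m_i^{d-1}$. This gives (e).

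It remains to check (b). A cell of $\mathcal D_{n+1}$ misses $\Pi$, and it lies in $O_i$ if $n=n_i$. So it contains no branch value of $g_n$. If $n$ is not of the form $n_i-k_i$, then its preimages lie in cores by \eqref{Pullback}, or by the definition of the second type. Suppose that $n=n_i-k_i$. Since $Y_i\subset\Delta_i(t_0)$, repeated use of \eqref{Pullback} shows that
\[
H_{k_i-1}^{-1}(Y_i)\subset\chi_{k_i-1}^{-1}(\Delta_i(t_{k_i-1})).
\]
The left-hand side contains the cells of $\mathcal D_{n+1}$. One more use of \eqref{Pullback} puts their preimages in $\chi_{k_i}^{-1}(\Delta_i(t_{k_i}'))$, and hence in the cores of $\mathcal D_n$.
\end{proof}

\subsection{A mapping of transcendental type with a horseshoe}

Define $m(n)$ by the condition that $g_n=P_{m(n)}$ for $|x|\geq\Lambda(n)$; thus $m(n)\geq3$. For $n\geq1$ we have $g_n=\alpha_nP_{m(n-1)}$ for $|x|\leq1/\Lambda(n)$. Here $\alpha_n=1$ for a waiting map, and $\alpha_{n_i}>0$ depends only on $Q_i$. Starting from a large $R_0$, put
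\begin{equation}\label{Radii}
R_n=R_{n-1}^{m(n-1)}/\alpha_n,\qquad r_0=1,\qquad r_{n+1}=R_nr_n.
\end{equation}
We require the following conditions.
\begin{description}
\item[(R1)] $R_n>\Lambda(n)\Lambda(n+1)$, and $R_n>\Lambda(n-1)^{m(n-1)}\Lambda(n+1)$ if $n\geq1$.
\item[(R2)] $\Lambda_i/R_{n_i}<\delta_i\eta_i^{k_i}$.
\item[(R3)] If $|g_n(x)|<\Lambda(n)/R_n$, then either $n\geq1$ and $|x|<1/\Lambda(n)$, or $n=n_i$ and $x$ lies in one of the cores in Lemma~\ref{Cells}(d).
\end{description}
For a waiting map, (R3) holds once $R_n>\Lambda(n)^{m(n)+1}$. For $Q_i$ it holds for large $R_n$, because the sets mentioned form a neighbourhood of $Q_i^{-1}(0)$. So there are numbers $\Theta_i\geq2$, independent of $N_1,N_2,\dots$, such that all three conditions hold provided that $R_n\geq\Theta_i$ for $n_i\leq n<n_{i+1}$.

By \eqref{Radii}, it suffices to have $R_{n_i}\geq\Theta_i$. We take $R_0=\Theta_0$. Given that $R_{n_{i-1}}\geq2$, we have $R_{n_i}\geq2^{N_i}/\alpha_{n_i}$, which exceeds $\Theta_i$ when $N_i$ is large.

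Let $\Omega_0=\overline B(\Lambda_0)$ and $\Omega_n=\{x:\Lambda(n-1)r_{n-1}\leq|x|\leq\Lambda(n)r_n\}$ for $n\geq1$, and define
\[
g(x)=r_{n+1}\,g_n(x/r_n)\qquad\text{for }x\in\Omega_n.
\]
By \eqref{Radii}, the formulas with indices $n-1$ and $n$ agree for $\Lambda(n-1)r_{n-1}\leq|x|\leq r_n/\Lambda(n)$, and this annulus is non-degenerate by (R1). So $g:\R^d\to\R^d$ is $K$-quasiregular. It is unbounded, and by \eqref{Zeros} it has zeros tending to infinity. Hence it is of transcendental type.

We call $r_nD$, for $D\in\mathcal D_n$, a cell of \emph{level} $n$, and give it the core $r_nE_D$. By Lemma~\ref{Cells}(c) and (R1), it lies in the interior of $\Omega_n$. Thus the cells of all levels form a locally finite family $\mathcal D$ of disjoint cells.

\begin{lem}\label{Horse}
The family $\mathcal D$ is a horseshoe for $g$. If $x$ lies in a cell of level $n$ and $g(x)$ lies in a cell of level $l$, then $l\leq n+1$.
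\end{lem}

\begin{proof}
Let $x\in\Omega_n$, and suppose that $g(x)$ lies in a cell $D$ of level $l$. By the maximum principle and (R1),
\[
|g(x)|\leq r_{n+1}\Lambda(n)^{m(n)}<r_{n+2}/\Lambda(n+2).
\]
So $l\leq n+1$.

Suppose that $l\leq n$. Then $|g(x)|<\Lambda(n)r_n$, and (R3) applies to $x/r_n$. Assume that its first alternative holds. Then $g(x)=r_ng_{n-1}(x/r_{n-1})$ with $|x|/r_{n-1}\geq\Lambda(n-1)$. It follows that $|g(x)|>r_n$, and hence $l=n$. But then Lemma~\ref{Cells}(b) and (c) give $|x|/r_{n-1}<\Lambda(n-1)$, a contradiction. So the second alternative holds.

Using (R2), we conclude that $g^{-1}(D)$ is the disjoint union of the open sets
\[
r_{l-1}\,g_{l-1}^{-1}(D/r_l)\qquad\text{and}\qquad r_{n_i}\varphi_z(D/r_{n_i+1}),\quad n_i\geq l,\ z\in\mathcal Z_i,
\]
where the first set is omitted if $l=0$. By Lemma~\ref{Cells}(b) and (d), each component lies in a core and is mapped homeomorphically onto $D$.
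\end{proof}

\subsection{The size of the Julia set}

We impose one last condition on $N_i$, namely
\begin{equation}\label{Last}
m_i^{2dn_i}\,h\big(\exp(-p^{n_i/2})\big)\leq1/i.
\end{equation}
This holds for large $N_i$. Indeed, $m_i$ does not depend on $N_i$, and the hypothesis on $h$ gives $h(\exp(-p^{n/2}))=o(p^{-sn/2})$ as $n\to\infty$, for every $s>0$.

Let $f=\Psi^{-1}\circ g$ be given by Theorem~\ref{Shrink}. Its dilatation is at most $K(p^2K)^{d-1}$, which depends only on $d$ if we take $p=2$. When $d=2$ we may take $K'=p^2$, so that $K=p^2$ by \eqref{Dilatation}. Then $f$ is $p^6$-quasiregular, and $p>1$ is arbitrary.

To prove (i), fix a cell $D$ of level $l$. For large $i$ put $k=n_i-k_i-l$. By Lemma~\ref{Horse}, if $x\in D$ and $g^k(x)\in\bigcup\mathcal D$, then $x,g(x),\dots,g^k(x)$ all lie in cells of level at most $n_i-k_i$. These cells lie in the ball $B(\Lambda_ir_{n_i-1})$. On the boundary of this ball $g$ is a multiple of $P_{m_i}$, so $g$ takes no value more than $m_i^{d-1}$ times in the ball. By Lemma~\ref{Cells}(e),
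\[
\nu_k(D)\leq3n_i\,m_i^{(d-1)n_i}\cdot m_i^{(d-1)k}\leq m_i^{2dn_i}.
\]
Also $k\geq3n_i/4-l$, so $\exp(-p^k)\diam D\leq\exp(-p^{n_i/2})$ for large $i$. By Theorem~\ref{Shrink}, the set $J(f)\cap D$ is therefore covered by at most $m_i^{2dn_i}$ balls of diameter at most $\exp(-p^{n_i/2})$. Letting $i\to\infty$ in \eqref{Last}, we obtain $\mathcal H^h(J(f)\cap D)=0$. The countably many cells cover $J(f)$, so (i) follows.

For (ii) we argue as in \cite[Section~5]{Warren}, with the branches now supplied by zeros. Let $X=\overline B(\Lambda_ir_{n_i})$, where $i$ is so large that $X$ meets $J(f)$. No cell meets $\partial X$, so $\Psi(X)=X$. The cores $r_{n_i}\varphi_z(\overline B(\delta_i\eta_i^{k_i}))$, for $z\in\mathcal Z_i$, are disjoint compact subsets of $X$. By (R2), the image of each under $g$, and hence under $f$, contains $X$. Their number tends to infinity with $i$, by \eqref{Zeros}, whereas the H\"older exponent of $f$ on $X$ does not depend on $i$. Since $J(f)$ is closed and completely invariant, Lemma~\ref{Lower} gives $\mathcal H^{h_s}(J(f))>0$ for arbitrarily large $s$. As $h_{s'}=o(h_s)$ whenever $s'>s$, this proves (ii). \qed

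\end{document}
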